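\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,stmaryrd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\MTT}{\textsf{MTT}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\St}{\mathcal{S}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\Md}[2]{\langle #1 \mid #2 \rangle}
\newcommand{\mk}{\mathsf{mod}}
\newcommand{\unmk}{\mathsf{unmod}}
\newcommand{\Let}[4]{\mathsf{let}_{#1}\ #2 \leftarrow #3\ \mathsf{in}\ #4}
\newcommand{\lob}{\mathsf{lob}}
\newcommand{\key}{\mathsf{key}}
\newcommand{\wk}{\mathsf{wk}}
\newcommand{\Bool}{\mathsf{Bool}}
\newcommand{\Nat}{\mathsf{Nat}}
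\newcommand{\Id}{\mathsf{Id}}
\newcommand{\refl}{\mathsf{refl}}
\newcommand{\true}{\mathsf{tt}}
\newcommand{\false}{\mathsf{ff}}
\newcommand{\Uni}{\mathsf{U}}
\newcommand{\El}{\mathsf{El}}
\newcommand{\Code}{\mathsf{Code}}
\newcommand{\Tm}{\mathsf{Tm}}
\newcommand{\Sub}{\mathsf{Sub}}
\newcommand{\up}{\mathsf{up}}
\newcommand{\Loc}{\mathsf{Loc}}
\newcommand{\Glo}{\mathsf{Glo}}
\newcommand{\emp}{\diamond}
\newcommand{\GG}{\mathbf{\Gamma}}
\newcommand{\syn}[1]{\lfloor #1 \rfloor}
\newcommand{\sem}[1]{\llbracket #1 \rrbracket}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1.}}

\title{Canonicity for Multimodal Type Theory with L\"ob Induction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The multimodal type theory \MTT{} satisfies canonicity over every mode theory, but this theorem does not cover L\"ob induction. We extend it to arbitrary families of L\"ob operators over arbitrary mode theories. If modal types have an $\eta$-law, either as strict dependent right adjoints or through equality reflection, then canonicity holds under every modality that is \emph{well-founded}, a condition on the mode theory alone. The condition is equivalent to the existence of a nondegenerate model with standard natural numbers. For finite mode theories, and for all mode theories in the presence of an $\omega$-rule, it is equivalent both to canonicity and to consistency.

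We also determine two limits of the result. Without an $\eta$-law or a restriction on modal elimination, a single L\"ob operator destroys canonicity. Moreover, well-foundedness cannot be weakened to consistency: some finitely presented mode theory yields a consistent theory with a noncanonical closed boolean.
\end{abstract}

\maketitle

\section{Introduction}

A general modal type theory is useful to the extent that its metatheorems apply to the systems one builds from it. Gratzer, Kavvos, Nuyts, and Birkedal~\cite{mtt} introduced \MTT{}, a dependent type theory parametrized by a 2-category of modalities, and proved that every closed boolean equals $\true$ or $\false$, whichever 2-category is chosen. Their proof assumes that locks preserve the empty context. Gratzer~\cite{norm} removed this assumption and strengthened the conclusion to normalization.

The leading application of \MTT{} is guarded recursion, and neither theorem covers it. Guarded recursion requires \emph{L\"ob induction}, a fixed point operator of type $({\blacktriangleright}A \to A) \to A$, which has to be added to the theory by hand. As noted in~\cite[\S 9.3]{mtt}, the canonicity theorem then ceases to apply. Normalization offers no way out, since a L\"ob operator that unfolds definitionally obstructs decidable type-checking~\cite{strat}. The canonicity results in the literature on guarded recursion concern individual calculi~\cite{strat,gctt}. In this paper we prove one for all mode theories at once.

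\para{Well-founded modalities}
Some hypothesis is unavoidable: if $\ell$ has L\"ob induction and there is a 2-cell $\ell \Rightarrow 1$, then every type is inhabited. Call a modality $\kappa$ \emph{well-founded} if there is no infinite sequence of 2-cells
\[
  \rho\nu_0 \Rightarrow \kappa, \qquad \ell\nu_1 \Rightarrow \nu_0, \qquad \ell\nu_2 \Rightarrow \nu_1, \qquad \dots
\]
in which $\ell$ has L\"ob induction. (Definition~\ref{def:wf} also accommodates the L\"ob axiom of provability logic.) Our main theorem says that if $\kappa$ is well-founded and modal types have an $\eta$-law, then the closed terms of $\Md{\kappa}{\Bool}$ and $\Md{\kappa}{\Nat}$ are exactly the expected ones. The case $\kappa = 1$ gives ordinary canonicity. The other modalities of the theory may be ill-founded, and there may be any number of interacting L\"ob operators.

\para{The strength of the hypothesis}
If $\kappa$ is ill-founded, then $\Md{\kappa}{\bot}$ is inhabited in every model with standard natural numbers. So a single nontrivial presheaf or sheaf model is enough to guarantee canonicity. The statement one would most like is that consistency alone is enough. We prove this for finite mode theories, and refute it for finitely presented ones.

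\para{Contributions}
\begin{itemize}
\item We prove canonicity at every well-founded modality, for \MTT{} with arbitrary L\"ob operators and either strict modalities or equality reflection (Theorem~\ref{thm:main}). This covers the extensional guarded type theory of~\cite[\S 9.4]{mtt}, taken with a hierarchy of universes.
\item The same model gives canonicity without any $\eta$-law when modal elimination is suitably restricted. In the absence of L\"ob operators no restriction is needed, and we recover the theorem of~\cite{mtt} without its assumption on locks (Theorem~\ref{thm:plain}). With L\"ob operators and unrestricted elimination, canonicity is false (Proposition~\ref{prop:loop}).
\item We prove a converse, which characterizes well-foundedness in terms of canonicity, consistency, and models (Theorem~\ref{thm:converse}).
\item We show that canonicity is $\Pi^0_2$-complete over finitely presented mode theories, and that it does not follow from consistency (Theorem~\ref{thm:machine}).
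\end{itemize}

\section{The Syntax of \MTT{} with L\"ob Induction}

Fix a small strict 2-category $\MM$, the mode theory. We write composition of 1-cells and whiskering by juxtaposition. We work in ZFC with Grothendieck universes $\VV_0 \in \VV_1 \in \dots \in \VV_\omega$, the first of which contains $\MM$ and the syntax.

\subsection{The Base Theory}

We use the generalized algebraic theory of~\cite[\S 4]{mtt}, so equality of terms always means definitional equality. Each mode carries a Martin-L\"of type theory with an empty context $\emp$, dependent sums, identity types, booleans, and universes \`a la Coquand. The modal structure is as follows.

A modality $\tau : n \to m$ gives a \emph{lock} functor $\Gamma \mapsto \Gamma.\tau$ from contexts at $m$ to contexts at $n$. On both contexts and substitutions we have $(-).1 = (-)$ and $(-).\tau.\sigma = (-).\tau\sigma$. A 2-cell $\alpha : \tau \Rightarrow \tau'$ gives a substitution $\key^\alpha_\Gamma : \Gamma.\tau' \to \Gamma.\tau$, natural in $\Gamma$, with
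\begin{equation}\label{eq:keys}
  \key^{1} = \mathsf{id}, \quad
  \key^{\alpha' \circ \alpha} = \key^{\alpha} \circ \key^{\alpha'}, \quad
  \key^{\alpha\sigma}_\Gamma = \key^\alpha_\Gamma.\sigma, \quad
  \key^{\tau\beta}_\Gamma = \key^\beta_{\Gamma.\tau}.
\end{equation}
We write $A^\alpha$ and $M^\alpha$ for substitution along a key.

Let $A$ be a type over $\Gamma.\tau$. There is an extended context $\Gamma.(\tau \mid A)$, also written $\Gamma, x :_\tau A$. A substitution from $\Delta$ into it is a pair of $\gamma : \Delta \to \Gamma$ and a term of $A[\gamma.\tau]$ over $\Delta.\tau$. There are products $(x :_\tau A) \to B$ with $\beta$- and $\eta$-laws. Finally, there is a modal type $\Md{\tau}{A}$ over $\Gamma$, with constructor
\[
  \mk_\tau : \Tm(\Gamma.\tau, A) \to \Tm(\Gamma, \Md{\tau}{A}).
\]
Its eliminator depends on a second modality $\rho$, the \emph{framing}:
\[
  \frac{\Gamma, z :_\rho \Md{\tau}{A} \vdash B \qquad
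        \Gamma.\rho \vdash M_0 : \Md{\tau}{A} \qquad
        \Gamma, y :_{\rho\tau} A \vdash M_1 : B[\mk_\tau(y)/z]}
       {\Gamma \vdash \Let{\rho}{\mk_\tau(y)}{M_0}{M_1} : B[M_0/z]}.
\]
This term equals $M_1[N/y]$ when $M_0 = \mk_\tau(N)$. We call uses of this rule \emph{modal induction}. We also use the combinators of~\cite[\S 3.1]{mtt}: application $\circledast$ under a modality, coercion along a 2-cell, and the maps between $\Md{\tau}{\Md{\sigma}{A}}$ and $\Md{\tau\sigma}{A}$.

We enlarge this theory in two routine ways. First, we add a type $\Nat$ with its usual eliminator, and write $\bar k$ for the numerals. Second, we use levels $0, 1, \dots, \omega$ in place of $0, 1$. For each finite $i$ there is a universe $\Uni_i$ of level $i+1$, whose terms correspond to the types of level $i$ through mutually inverse operations $\El$ and $\Code$. Terms and contexts use level $\omega$. Lifting commutes with substitution and all type formers, so by induction every syntactic type is the lift of a type of finite level. We need this fact only in Lemma~\ref{lem:base}.

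A type or term is \emph{closed} if it lives over $\emp$. We tacitly move closed types and terms to other contexts along the terminal substitution; keys then act trivially on them. We put $\bot := \Id(\true, \false)$.

\subsection{L\"ob Operators}

\begin{defi}
A \emph{L\"ob datum} is a triple $(\mu, \ell, \theta)$ with $\mu : n \to o$, $\ell : n \to n$, and $\theta : \mu \Rightarrow \mu\ell$. It contributes the rule and equation
\[
  \frac{\Gamma.\mu \vdash A \qquad \Gamma.\mu, x :_\ell A^\theta \vdash M : A}
       {\Gamma.\mu \vdash \lob(x.M) : A},
  \qquad\quad
  \lob(x.M) = M[\lob(x.M)^\theta / x],
\]
together with the equation stating that $\lob$ commutes with substitutions $\gamma.\mu$.
\end{defi}

We fix an arbitrary set $\LL$ of L\"ob data, and call the resulting extension of \MTT{} the \emph{plain theory}.

When $\mu = 1$, the term $\lambda f.\,\lob(x.f(\mk_\ell(x)))$ is Nakano's fixed point operator~\cite{nakano}, with the unfolding equation of~\cite[\S 9.3]{mtt}. Conversely, applying such an operator to $\lambda z.\,\Let{1}{\mk_\ell(x)}{z}{M}$ defines $\lob(x.M)$. In the $\eta$-theories below these two translations are mutually inverse. When $\mu = \ell = \Box$ and $\theta : \Box \Rightarrow \Box\Box$, the rule instead gives the axiom $\Box(\Box A \to A) \to \Box A$ of provability logic.

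\subsection{Variants}

There are two established ways of giving modal types an $\eta$-law.
\begin{itemize}
\item \emph{Strict modalities.} We add an operation $\unmk_\tau$ that is inverse to $\mk_\tau$. This makes each modal type a dependent right adjoint~\cite{dra}.
\item \emph{Extensional equality.} From $Q : \Id(M,N)$ we infer $M = N$ and $Q = \refl$, as in~\cite[\S 9.4]{mtt}. The $\eta$-law for $\mathsf{let}$ then follows by modal induction.
\end{itemize}
An \emph{$\eta$-theory} is the plain theory extended in one or both of these ways.

Given a theory $\TT$, we write $\TT^\omega$ for its extension by the \emph{$\omega$-rule}
\[
  \frac{\Gamma, z : \Nat \vdash B \qquad \Gamma \vdash M_k : B[\bar k/z] \ \text{ for all } k \in \mathbb{N} \qquad \Gamma \vdash N : \Nat}
       {\Gamma \vdash \mathsf{case}((M_k)_k, N) : B[N/z]},
\]
where $\mathsf{case}$ commutes with substitution and $\mathsf{case}((M_k)_k, \bar k) = M_k$. All of these are (possibly infinitary) generalized algebraic theories. They have initial models~\cite{kk}, which we take as their syntax.

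\begin{defi}
A theory is \emph{consistent at} a modality $\kappa$ if $\Md{\kappa}{\bot}$ has no closed term. It is \emph{canonical at} $\kappa$ if
\begin{enumerate}
\item each closed term of $\Md{\kappa}{\Bool}$ equals exactly one of $\mk_\kappa(\true)$ and $\mk_\kappa(\false)$;
\item each closed term of $\Md{\kappa}{\Nat}$ equals $\mk_\kappa(\bar k)$ for exactly one $k$;
\item if $\Md{\kappa}{\Id(N_0,N_1)}$ has a closed term, then $\mk_\kappa(N_0) = \mk_\kappa(N_1)$.
\end{enumerate}
\end{defi}

Canonicity at $\kappa$ implies consistency at $\kappa$. As $\mk_1$ has a retraction, canonicity at $1_m$ implies that every closed boolean at mode $m$ is $\true$ or $\false$, and that every closed natural number is a numeral.

\subsection{The Need for an $\eta$-Law}

The eliminator with framing $\ell$ allows a guarded definition to inspect its own recursive call. This is harmless in models, but it prevents the plain theory from computing.

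\begin{prop}\label{prop:loop}
Let $(\mu : n \to o, \ell, \theta) \in \LL$, and let $m$ be a mode with a modality $\rho : o \to m$, for instance $m = o$. The plain theory has a closed boolean at mode $m$ that equals neither $\true$ nor $\false$.
\end{prop}

\begin{proof}
Over $\emp.\rho.\mu$ define
\[
  D := \lob\bigl(x.\ \Let{\ell}{\mk_1(y)}{x}{\mk_1(\true)}\bigr) : \Md{1}{\Bool},
\]
and let $\Omega := \Let{\rho\mu}{\mk_1(y)}{D}{\true}$.

We interpret the plain theory in the untyped $\lambda\beta\eta$-calculus with surjective pairing. At every mode a context is a number of variables, types and terms are $\lambda$-terms in those variables up to conversion, and substitutions are tuples. Locks, keys, lifts, $\El$, and $\Code$ are identities, and every other type former is a fixed closed term. Functions and pairs are interpreted by themselves, booleans by Church booleans, and natural numbers by Scott numerals with a recursor defined by a fixed point. The term $\refl(N)$ is interpreted by $N$, and its eliminator by substitution. Finally, with $Y$ Turing's fixed point combinator,
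\[
  \mk(M) \mapsto \lambda k.\,k\,M, \qquad
  (\Let{}{\mk(y)}{M_0}{M_1}) \mapsto M_0\,(\lambda y.M_1), \qquad
  \lob(x.M) \mapsto Y(\lambda x.M).
\]
Every equation of the plain theory becomes a conversion.

The image of $\Omega$ is $Y K G$, where $K = \lambda x.\,x\,F$ and $F, G$ are closed terms without pairing. As $YK$ weak-head-reduces to $YKF$, this term has no head normal form. It is therefore not $\beta\eta$-convertible to a Church boolean~\cite[Chapters 8 and 15]{barendregt}. By St\o vring's theorem~\cite{stovring}, surjective pairing proves no new equations between terms without pairing.
\end{proof}

In particular, canonicity fails for the intensional guarded theory of~\cite[\S 9.3]{mtt}: the term $D$ can be written with the operator used there, and translates back to the term above.

\section{Well-Founded Modalities}

\begin{defi}\label{def:wf}
A modality $\kappa$ is \emph{ill-founded} if there are $(\mu,\ell,\theta) \in \LL$, modalities $\rho, \nu_0, \nu_1, \dots$, and 2-cells
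\[
  \alpha : \rho\mu\nu_0 \Rightarrow \kappa, \qquad \beta_k : \ell\nu_{k+1} \Rightarrow \nu_k \quad (k \in \mathbb{N}).
\]
Otherwise it is \emph{well-founded}.
\end{defi}

We will use this condition through an equivalent one, which supplies a notion of step index.

\begin{defi}
A \emph{stage system} is a strict 2-functor $\St$ from $\MM$ to $\VV_0$-small categories, together with a set of \emph{live} objects in each $\St(n)$. We call the objects \emph{stages} and write $\tau t$ for $\St(\tau)(t)$. We require that:
\begin{itemize}
\item[(S1)] if $t$ is live and there is a morphism $t' \to t$, then $t'$ is live;
\item[(S2)] if $\tau t$ is live, then $t$ is live;
\item[(S3)] for $(\mu,\ell,\theta) \in \LL$ there is no sequence of morphisms $\ell t_{k+1} \to t_k$, $k \in \mathbb{N}$, with $\mu t_0$ live.
\end{itemize}
\end{defi}

\begin{lem}\label{lem:stages}
A modality $\kappa$ is well-founded if and only if $\kappa t$ is live for some stage $t$ of some stage system.
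\end{lem}

\begin{proof}
Suppose that $\kappa t$ is live and $\kappa$ is ill-founded. Then $\mu\nu_0 t$ is live by (S1) and (S2), and the stages $\nu_k t$ violate (S3).

Conversely, let $\St(n) := \coprod_{o} \MM(o,n)$, with $\MM$ acting by postcomposition, and declare the well-founded modalities live. If $\nu$ is ill-founded, then so is the target of any 2-cell out of $\nu$, and so is every $\tau\nu$. This gives (S1) and (S2). A sequence as in (S3) shows that $\mu t_0$ is ill-founded, with $\rho = 1$. Now take $t$ to be the identity on the domain of $\kappa$.
\end{proof}

\section{Canonicity}\label{sec:canonicity}

\begin{thm}[Canonicity]\label{thm:main}
Let $\MM$ be any mode theory, $\LL$ any set of L\"ob data, and $\TT$ an $\eta$-theory over them. Then $\TT$ and $\TT^\omega$ are canonical at every well-founded modality.
\end{thm}

The proof is by gluing~\cite{coquand,khs}. Computability will be indexed by two pieces of data that vary in opposite directions: the lock under which a term lives, and the stage at which it is observed. The first accounts for the syntax of locks and keys, and the second supports L\"ob induction.

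Throughout this section we fix one of the theories in question, a mode $m$, and a stage system $\St$.

\subsection{Generalized Closed Terms}

Under a lock there may be no stage left at which to observe a term. Computability then says nothing about it, and yet the modal eliminator must still compute on it. With strict modalities this causes no difficulty, as every term of modal type has the form $\mk(a)$. With extensional equality alone, we force this property by enlarging the empty context.

Let $\Theta = (\Theta_j)_j$ be a cofiltered diagram of contexts at mode $m$. For $\pi : n \to m$ put
\[
  \Sub(\Theta.\pi, \Gamma) := \operatorname{colim}_j \Sub(\Theta_j.\pi, \Gamma),
\]
and define the types and terms over $\Theta.\pi$ by the same colimit. These colimits are filtered and keys are natural, so all finitary operations and equations of the theory apply over $\Theta.\pi$ as they do over an ordinary context.

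\begin{lem}\label{lem:base}
There is a $\VV_0$-small cofiltered diagram $\Theta$ such that
\begin{itemize}
\item[(B1)] closed terms of the same type at mode $m$ that become equal over $\Theta$ are equal;
\item[(B2)] $\mk_\tau : \Tm(\Theta.\pi\tau, A) \to \Tm(\Theta.\pi, \Md{\tau}{A})$ is bijective for all $\pi$, $\tau$, and $A$.
\end{itemize}
\end{lem}

\begin{proof}
With strict modalities take $\Theta = \emp$. Otherwise equality is extensional. An \emph{elementary extension} of a context $\Delta$ at mode $m$ is a context
\[
  \Delta' = \Delta,\ y :_{\pi\tau} A,\ q :_\pi \Id(\mk_\tau(y), N),
  \qquad\text{where } \Delta.\pi \vdash N : \Md{\tau}{A}.
\]
We establish two facts about these.

\emph{(i) Terms $P, P' : B$ over $\Delta$ that are equal over $\Delta'$ are equal over $\Delta$.}
For $z :_\pi \Md{\tau}{A}$ let $C(z) := (q :_\pi \Id(z,N)) \to \Id(P,P')$. By assumption $\lambda q.\,\refl$ has type $C(\mk_\tau(y))$. Modal induction with framing $\pi$ gives a term of $C(N)$. We apply it to $\refl$ and use reflection.

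\emph{(ii) If $a, b : A$ over $\Delta.\pi\tau$ satisfy $\mk_\tau(a) = \mk_\tau(b)$, then $a = b$ over $\Delta'.\pi\tau$ for some elementary extension $\Delta'$.}
The type $A$ is lifted from a finite level $i$, so over $\Delta.\pi, z : \Md{\tau}{A}$ we may form
\[
  \Let{1}{\mk_\tau(y)}{z}{\Code\Md{\tau}{\Id(a,y)}} : \Uni_i .
\]
Substituting the equal terms $\mk_\tau(a)$ and $\mk_\tau(b)$ shows that $\Md{\tau}{\Id(a,a)} = \Md{\tau}{\Id(a,b)}$. Hence $N := \mk_\tau(\refl)$ has the latter type. The elementary extension for this type and term declares $y :_{\pi\tau} \Id(a,b)$, and reflection gives $a = b$.

Let $\Theta$ consist of all finite iterated elementary extensions of $\emp$, with all substitutions between them. Elementary extensions are stable under substitution, so any two objects have a common source, obtained by concatenating them.

Next let $f, g : \Delta \to \Delta'$ be parallel. We show by induction on $\Delta'$ that they agree on some iterated extension of $\Delta$. This is trivial for $\Delta' = \emp$. Otherwise we may assume that $f$ and $g$ differ only in their last two components $y$ and $q$. Let $a$ and $b$ be their $y$-components. By reflection on the $q$-components, $\mk_\tau(a)$ and $\mk_\tau(b)$ equal the same instance of $N$. By (ii) we have $a = b$ after one more extension, and then both $q$-components are $\refl$. Thus $\Theta$ is cofiltered.

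Now (B1) follows from (i). In (B2), injectivity follows from (ii). Surjectivity holds because $N = \mk_\tau(y)$ over the elementary extension for $N$.
\end{proof}

\subsection{Worlds and Steps}

\begin{defi}
A \emph{world} at mode $n$ is a pair $w = (\pi, t)$ of a modality $\pi : n \to m$ and a live stage $t \in \St(n)$. For $\tau : o \to n$, a \emph{$\tau$-step} $s$ from $(\pi,t)$ to a world $(\pi',t')$ at mode $o$ is a pair
\[
  s^+ : \pi\tau \Rightarrow \pi', \qquad s^- : \tau t' \to t.
\]
\end{defi}

A $\tau$-step $s$ followed by a $\sigma$-step $r$ gives the $\tau\sigma$-step
\[
  s;r := (r^+ \circ s^+\sigma,\ s^- \circ \tau r^-).
\]
This composition is associative and unital. In particular the worlds at $n$ and the 1-steps form a category $\WW_n$. In this section $u$ always denotes a 1-step.

A 2-cell $\alpha : \tau \Rightarrow \tau'$ turns a $\tau'$-step $s$ into the $\tau$-step $\alpha^* s := (s^+ \circ \pi\alpha,\ s^- \circ \alpha_{t'})$. The interchange law gives
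\begin{equation}\label{eq:steps}
\begin{aligned}
  1^* s &= s, & (\alpha' \circ \alpha)^* s &= \alpha^* \alpha'^* s, \\
  (\alpha\sigma)^*(s;r) &= \alpha^* s; r, \qquad & (\tau\beta)^*(s;r) &= s; \beta^* r.
\end{aligned}
\end{equation}

\begin{lem}\label{lem:factor}
Every $\tau\sigma$-step is a composite $s;r$ of a $\tau$-step and a $\sigma$-step. Any two such factorizations are related by the equivalence relation generated by $(s;u,\ r) \sim (s,\ u;r)$.
\end{lem}

\begin{proof}
A $\tau\sigma$-step $(a,b)$ from $(\pi,t)$ to $(\pi'',t'')$ factors as $(1,b);(a,1)$ through $(\pi\tau, \sigma t'')$. This is a world by (S1) and (S2). Let $s;r$ be any factorization, through $(\pi',t')$. Moving the 1-step $(s^+,1) : (\pi\tau,t') \to (\pi',t')$ from the left factor to the right one gives the pair $((1,s^-),\ (a,r^-))$. Moving the 1-step $(1,r^-) : (\pi\tau,t') \to (\pi\tau,\sigma t'')$ from the right factor to the left one then gives $((1,b),\ (a,1))$.
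\end{proof}

Steps act on generalized closed syntax. Let $s$ be a $\tau$-step from $(\pi,t)$ to $(\pi',t')$. For $\gamma \in \Sub(\Theta.\pi,\Gamma)$, and for a term $a$ over $\Theta.\pi\tau\sigma$ with $\sigma$ arbitrary, we put
\[
  \gamma \cdot s := (\gamma.\tau) \circ \key^{s^+} \in \Sub(\Theta.\pi', \Gamma.\tau),
  \qquad
  a \cdot s := a[\key^{s^+\sigma}] \ \text{ over } \Theta.\pi'\sigma.
\]
By \eqref{eq:keys} and the naturality of keys, both actions respect composition of steps, and
\begin{equation}\label{eq:keystep}
  \key^\alpha_\Gamma \circ (\gamma \cdot s) = \gamma \cdot \alpha^* s.
\end{equation}

\subsection{The Glued Model}\label{sec:glued}

Locks will act on predicates by a colimit, and colimits compose only up to isomorphism. Following the usual method of strictifying a pseudofunctor (cf.~\cite{power}), we let each context record a pending lock.

\begin{defi}[Glued Contexts]
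A \emph{glued context} at mode $o$ is a tuple $\GG = (\Gamma_0, X, p, \tau)$ of
\begin{itemize}
\item a modality $\tau : o \to n$ and a context $\Gamma_0$ at mode $n$;
\item a functor $X : \WW_n \to \VV_\omega$, whose action we write $x \cdot u$;
\item maps $p : X(\pi,t) \to \Sub(\Theta.\pi, \Gamma_0)$ with $p(x \cdot u) = p(x) \cdot u$.
\end{itemize}
It lies over the context $\Gamma := \Gamma_0.\tau$. Its lock is $\GG.\sigma := (\Gamma_0, X, p, \tau\sigma)$.

An \emph{environment} of $\GG$ at a world $w'$ is a class $e = [x,s]$, where $x \in X(w)$ and $s$ is a $\tau$-step from $w$ to $w'$, under the equivalence relation generated by $[x \cdot u, s] = [x, u;s]$. Its underlying substitution is $\syn{e} := p(x) \cdot s$. A $\sigma$-step $r$ out of $w'$ sends it to the environment $e \cdot r := [x, s;r]$ of $\GG.\sigma$.
\end{defi}

We have $(e \cdot s) \cdot r = e \cdot (s;r)$ and $\syn{e \cdot s} = \syn{e} \cdot s$. When $\tau = 1$ we identify environments with elements of $X$.

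\begin{lem}\label{lem:env}
Every environment of $\GG.\sigma$ has the form $e \cdot r$ for an environment $e$ of $\GG$ and a $\sigma$-step $r$. All equations between such expressions are generated by $(e \cdot u) \cdot r = e \cdot (u;r)$.
\end{lem}

\begin{proof}
The pairs $(e,r)$ modulo this relation are the triples $(x,s,r)$ modulo moving a 1-step across either comma. By Lemma~\ref{lem:factor}, the quotient at the second comma is the set of pairs of $x$ and a $\tau\sigma$-step. The quotient at the first comma then gives the environments of $\GG.\sigma$.
\end{proof}

\begin{defi}[Glued Substitutions]
A \emph{glued substitution} $\mathbf{\Delta} \to \GG$ is a substitution $\gamma : \Delta \to \Gamma$ together with a map $\gamma^\bullet$ on environments at each world, such that $\gamma^\bullet(e \cdot u) = \gamma^\bullet(e) \cdot u$ and $\syn{\gamma^\bullet(e)} = \gamma \circ \syn{e}$.
\end{defi}

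The terminal glued context has $\Gamma_0 = \emp$, $\tau = 1$, and one environment at each world. Locks of substitutions and keys are given by
\[
  (\gamma.\sigma)^\bullet(e \cdot s) := \gamma^\bullet(e) \cdot s,
  \qquad
  (\key^\alpha)^\bullet(e \cdot s) := e \cdot \alpha^* s.
\]
These are well-defined glued substitutions by Lemma~\ref{lem:env}, \eqref{eq:steps}, and \eqref{eq:keystep}. The lock equations on contexts hold by definition. The equations between substitutions may be checked on environments of the form $e \cdot s$ or $e \cdot s \cdot r$. There the functoriality of locks and the naturality of keys are immediate, and \eqref{eq:keys} becomes \eqref{eq:steps}.

\begin{defi}[Glued Types and Terms]
A \emph{glued type} of level $i$ over $\GG$ is a type $A$ of level $i$ over $\Gamma$, together with
\begin{itemize}
\item a set $A^\bullet(e,a) \in \VV_i$ for each environment $e$ at $(\pi,t)$ and each $a \in \Tm(\Theta.\pi, A[\syn{e}])$;
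\item functorial maps $(-) \cdot u : A^\bullet(e,a) \to A^\bullet(e \cdot u, a \cdot u)$.
\end{itemize}
A \emph{glued term} of it is a term $M : A$ together with a family $M^\bullet(e) \in A^\bullet(e, M[\syn{e}])$ that is \emph{natural}, meaning that $M^\bullet(e \cdot u) = M^\bullet(e) \cdot u$.
\end{defi}

Substitution acts on $A^\bullet$ and $M^\bullet$ by precomposition with $\gamma^\bullet$, and lifting leaves $A^\bullet$ unchanged. Each operation below lies over the syntactic operation of the same name, so we give only its $\bullet$-component.

\para{Context extension}
Let $A$ be a glued type over $\GG.\tau$, and $e$ an environment of $\GG$ at $w = (\pi,t)$. Define $R_\tau A(e)$ to be the set of pairs $(a,c)$ of a term $a \in \Tm(\Theta.\pi\tau, A[\syn{e}.\tau])$ and a family
\[
  c(s) \in A^\bullet(e \cdot s, a \cdot s) \quad \text{for all $\tau$-steps $s$ out of $w$},
  \qquad c(s;u) = c(s) \cdot u.
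\]
A 1-step acts by $(a,c) \cdot u := (a \cdot u,\ s \mapsto c(u;s))$. The definition of $(\gamma.\tau)^\bullet$ gives
\begin{equation}\label{eq:stable}
  R_\tau(A[\gamma.\tau])(e) = R_\tau A(\gamma^\bullet(e)).
\end{equation}
A glued term $M$ of $A$ determines the natural family
\begin{equation}\label{eq:transpose}
  M^\flat(e) := \bigl(M[\syn{e}.\tau],\ s \mapsto M^\bullet(e \cdot s)\bigr) \in R_\tau A(e).
\end{equation}
By Lemma~\ref{lem:env}, each natural family in $R_\tau A$ with these first components arises from exactly one $M^\bullet$.

Let $\GG.(\tau \mid A)$ be the glued context over $\Gamma.(\tau \mid A)$ with pending lock $1$, whose environments are the pairs $(e, (a,c))$ with $(a,c) \in R_\tau A(e)$. Such a pair lies over $(\syn{e}, a)$. The required universal property follows from \eqref{eq:stable} and \eqref{eq:transpose}. For $\tau = 1$ we identify $c$ with $c(1) \in A^\bullet(e,a)$, by the Yoneda lemma.

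\para{Modal types}
We define
\[
  \Md{\tau}{A}^\bullet(e,z) := \{ (a,c) \in R_\tau A(e) \mid \mk_\tau(a) = z \},
  \qquad
  \mk_\tau(M)^\bullet := M^\flat.
\]
If the syntax has strict modalities, then the glued $\mk_\tau$ is bijective by \eqref{eq:transpose}, and its inverse interprets $\unmk_\tau$. The eliminator rests on the following lemma.

\begin{lem}\label{lem:elim}
For a glued type $A$ over $\GG.\rho\tau$, the glued substitution
\[
  j := (\wk, \mk_\tau(y)) : \GG.(\rho\tau \mid A) \to \GG.(\rho \mid \Md{\tau}{A})
\]
is bijective on environments.
\end{lem}

\begin{proof}
Fix an environment $e$ of $\GG$ at $(\pi,t)$. An element of $R_\rho\Md{\tau}{A}(e)$ consists of a term $z$ and, for each $\rho$-step $s$, a pair $(a_s,c_s) \in R_\tau A(e \cdot s)$, subject to
\[
  \mk_\tau(a_s) = z \cdot s, \qquad a_{s;u} = a_s \cdot u, \qquad c_{s;u}(r) = c_s(u;r).
\]
The map $j^\bullet$ sends $(a,c) \in R_{\rho\tau}A(e)$ to the element with $z = \mk_\tau(a)$, $a_s = a \cdot s$, and $c_s(r) = c(s;r)$. Given an arbitrary element, we claim that
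\begin{equation}\label{eq:unique}
  \text{there is a unique $a$ with $\mk_\tau(a) = z$ and $a_s = a \cdot s$ for all $s$.}
\end{equation}
By (B2) there is a unique $a$ with $\mk_\tau(a) = z$. Then $\mk_\tau(a \cdot s) = z \cdot s = \mk_\tau(a_s)$, so $a \cdot s = a_s$ by (B2) again. This proves \eqref{eq:unique}. By Lemma~\ref{lem:factor} there is a unique $c$ with $c(s;r) = c_s(r)$, and it is natural because each $c_s$ is.
\end{proof}

We may therefore put
\[
  (\Let{\rho}{\mk_\tau(y)}{M_0}{M_1})^\bullet(e) := M_1^\bullet\bigl((j^\bullet)^{-1}(e, M_0^\flat(e))\bigr).
\]
If the argument of $M_1^\bullet$ is $(e,(a,c))$, then $M_0[\syn{e}.\rho] = \mk_\tau(a)$. So the right-hand side lies over the correct term, by the syntactic $\beta$-law. The glued $\beta$-law holds because $(e, \mk_\tau(N)^\flat(e)) = j^\bullet(e, N^\flat(e))$. The definition is natural and stable under substitution because $j^\bullet$ is.

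\para{Products and sums}
The set $((x :_\tau A) \to B)^\bullet(e,f)$ consists of the natural families
\[
  \varphi(u,(a,c)) \in B^\bullet\bigl((e \cdot u,(a,c)),\ (f \cdot u)(a)\bigr),
  \qquad (a,c) \in R_\tau A(e \cdot u),
\]
with 1-steps acting by composition with $u$. We put
\[
  (\lambda M)^\bullet(e)(u,d) := M^\bullet(e \cdot u, d), \qquad (M\,N)^\bullet(e) := M^\bullet(e)(1, N^\flat(e)).
\]
The $\beta$-law is immediate, and the $\eta$-law is the naturality of $M^\bullet$. The predicate of a dependent sum at $(e,z)$ consists of the pairs of $c \in A^\bullet(e, \mathsf{fst}\,z)$ and an element of $B^\bullet((e,(\mathsf{fst}\,z,c)), \mathsf{snd}\,z)$. Pairing and projections are those of sets.

\para{Ground types}
We define
\begin{align*}
  \Bool^\bullet(e,a) &:= \{0 \mid a = \true\} \cup \{1 \mid a = \false\}, \\
  \Nat^\bullet(e,a) &:= \{k \in \mathbb{N} \mid a = \bar k\}, \\
  \Id(M,N)^\bullet(e,a) &:= \{\ast \mid M[\syn{e}] = N[\syn{e}],\ M^\bullet(e) = N^\bullet(e),\ a = \refl\}.
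\end{align*}
The constructors are interpreted by the evident witnesses. The eliminators for $\Bool$ and $\Nat$ proceed by cases or recursion on the witness of their argument. The witness guarantees that the syntactic eliminator computes in the same way. Likewise $\mathsf{case}((M_k)_k,N)^\bullet(e) := M_k^\bullet(e)$ for $k = N^\bullet(e)$.

A witness for an identity type shows that the instance of the motive is the one for reflexivity, so the eliminator returns the witness of its base case. If the syntax is extensional, a glued term of $\Id(M,N)$ yields both $M = N$ and $M^\bullet = N^\bullet$, and it equals $\refl$. So the glued model is extensional too.

\para{Universes}
We follow~\cite{hs,coquand}. For $e$ at $w$, let $\Uni_i^\bullet(e,C)$ be the set of $\VV_i$-valued functors on the following category. Its objects are the pairs $(u,a)$ of a 1-step $u : w \to (\pi',t')$ and a term $a$ of $\El(C \cdot u)$ over $\Theta.\pi'$. Its morphisms are the 1-steps $u' : (u,a) \to (u;u',\ a \cdot u')$. A 1-step acts on such functors by composition with $u$. We put
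\[
  \El(M)^\bullet(e,a) := M^\bullet(e)(1,a), \qquad \Code(A)^\bullet(e)(u,a) := A^\bullet(e \cdot u, a).
\]
By naturality $M^\bullet(e)(u,a) = M^\bullet(e \cdot u)(1,a)$. This defines the action of 1-steps on $\El(M)^\bullet$, and shows that the two operations are mutually inverse.

All of these clauses commute strictly with substitution, by \eqref{eq:stable} and the naturality of $\gamma^\bullet$. The clauses for the connectives do not mention levels, so they commute with lifting.

\para{L\"ob induction}
Let $(\mu,\ell,\theta) \in \LL$. Let $A$ be a glued type over $\GG.\mu$, and $M$ a glued term of $A[\wk]$ over $\GG.\mu.(\ell \mid A^\theta)$. Write $N$ for the syntactic term $\lob(x.M)$.

\begin{lem}\label{lem:lob}
Exactly one glued term over $N$ satisfies the unfolding equation.
\end{lem}

\begin{proof}
For an environment $e$ of $\GG.\mu$ and an $\ell$-step $s$, put $e^s := (\key^\theta)^\bullet(e \cdot s)$. This is again an environment of $\GG.\mu$. We seek a natural family $h(e) \in A^\bullet(e, N[\syn{e}])$ such that
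\begin{equation}\label{eq:fix}
  h(e) = M^\bullet\bigl(e,\ (N^\theta[\syn{e}.\ell],\ s \mapsto h(e^s))\bigr).
\end{equation}

On the stages $t$ with $\mu t$ live, let $t' \prec t$ mean that there is a morphism $\ell t' \to t$. By (S3) this relation is well-founded, so each such stage has an ordinal rank. If $\GG.\mu$ has an environment at $(\pi,t)$, then some $\mu$-step ends at this world, so $\mu t$ is live by (S1). We give the environment the rank of $t$. Then $e^s$ has smaller rank than $e$. Moreover the rank of $e \cdot u$ is at most that of $e$, since a morphism $t' \to t$ makes each $\prec$-predecessor of $t'$ one of $t$.

We show by induction on $\xi$ that there is a unique natural solution of \eqref{eq:fix} on the environments of rank less than $\xi$. At zero and at limits we take the union. For the successor step let $e$ have rank $\xi$. The family $s \mapsto h(e^s)$ is already defined, and it is natural because $e^{s;u} = e^s \cdot u$. So the right-hand side of \eqref{eq:fix} makes sense. It lies in $A^\bullet(e, N[\syn{e}])$ by the syntactic unfolding equation, and we must take it as $h(e)$. Finally, \eqref{eq:fix} now holds at both $e$ and $e \cdot u$. Since $(e \cdot u)^s = e^{u;s}$ and $M^\bullet$ is natural, we obtain $h(e \cdot u) = h(e) \cdot u$.
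\end{proof}

We interpret $\lob$ by this term. Substituting a solution along $\gamma.\mu$ gives a solution for the substituted body, so uniqueness implies that $\lob$ commutes with substitution. This completes the construction.

\begin{prop}\label{prop:model}
The glued contexts, substitutions, types, and terms form a model of the theory. Passing to the underlying syntax is a strict morphism of models.
\end{prop}

\subsection{Deriving Canonicity}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\kappa : n \to m$ be well-founded. By Lemma~\ref{lem:stages}, choose a stage system and a stage $t$ with $\kappa t$ live. Then $w := (1_m, \kappa t)$ and $(\kappa, t)$ are worlds, and $s := (1,1)$ is a $\kappa$-step between them. Let $e$ be the environment of the terminal glued context at $w$. By initiality the morphism of Proposition~\ref{prop:model} has a section, which equips each term $M$ with a family $M^\bullet$.

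For a closed $M : \Md{\kappa}{A}$ we obtain $M^\bullet(e) = (a,c)$, where $M = \mk_\kappa(a)$ over $\Theta$ and $c(s) \in A^\bullet(e \cdot s, a)$. Suppose $A = \Nat$. Then $k := c(s)$ satisfies $a = \bar k$, so $M = \mk_\kappa(\bar k)$ by (B1). The number $c(s)$ is a function of $M$ that takes the value $k$ on $\mk_\kappa(\bar k)$, so $k$ is unique. The case of $\Bool$ is the same. If $A = \Id(N_0,N_1)$, the existence of $c(s)$ gives $N_0 = N_1$ over $\Theta.\kappa$. Hence $\mk_\kappa(N_0) = \mk_\kappa(N_1)$ by (B1).
\end{proof}

The $\eta$-law was needed only for \eqref{eq:unique}. We can dispense with it by limiting the framings instead, as Shulman does for semantic reasons~\cite{matt}.

\begin{thm}\label{thm:plain}
Consider the plain theory, and suppose that either
\begin{enumerate}
\item $\mathsf{let}_\rho$ is permitted only for modalities $\rho$ that have a right adjoint in $\MM$, or
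\item $\LL$ is empty.
\end{enumerate}
Then the theory is canonical at every well-founded modality. Moreover, if $1_m$ is well-founded, then every closed term at mode $m$ of type $\Bool$, $\Nat$, $\Id(N_0,N_1)$, or $\Md{\tau}{A}$ equals, respectively, a boolean constant, a numeral, $\refl$ (with $N_0 = N_1$), or some $\mk_\tau(a)$. This also holds with the two levels of~\cite{mtt}.
\end{thm}

\begin{proof}
Take $\Theta = \emp$. In case (1) take the stage system of Lemma~\ref{lem:stages}. In case (2) let every $\St(n)$ be the terminal category, with its object live. In both cases $\St(\rho)$ has a right adjoint for every permitted framing $\rho$, so the category of morphisms $\rho t' \to t$ has a terminal object $\varepsilon$.

Consequently every $\rho$-step out of $(\pi,t)$ has the form $s_0;u$, where $s_0 := (1_{\pi\rho}, \varepsilon)$. This step acts trivially on terms, so \eqref{eq:unique} holds with $a := a_{s_0}$. Nothing else in Section~\ref{sec:glued} uses (B2) or the number of levels. The first claim now follows as above. For the second, choose a live $t \in \St(m)$ and evaluate $M^\bullet$ at the world $(1_m,t)$.
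\end{proof}

In case (2) every modality is well-founded. This case is the canonicity theorem of~\cite{mtt} without the equation $\emp.\mu = \emp$, in the form already known from Gratzer's work~\cite{norm}.

\section{The Converse}

Call a model \emph{standard} if, for every type $B$ over $\Gamma, z : \Nat$, substitution of numerals is a bijection from the terms of $B$ to $\prod_{k} \Tm(\Gamma, B[\bar k/z])$. The usual models in presheaf and sheaf toposes are standard, because there $\Gamma, z : \Nat$ is a coproduct of countably many copies of $\Gamma$.

Call $\MM$ \emph{well-quasi-ordered} if each infinite sequence of parallel modalities admits a 2-cell $\nu_i \Rightarrow \nu_j$ with $i < j$. This holds whenever there are finitely many modalities between any two modes.

\begin{thm}\label{thm:converse}
For every $\eta$-theory $\TT$ and modality $\kappa$, the following are equivalent:
\begin{enumerate}
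\item $\kappa$ is well-founded;
\item $\TT^\omega$ is canonical at $\kappa$;
\item $\TT^\omega$ is consistent at $\kappa$;
\item $\TT$ has a standard model in which $\Md{\kappa}{\bot}$ has no closed term.
\end{enumerate}
They imply that
\begin{enumerate}
\setcounter{enumi}{4}
\item $\TT$ is canonical at $\kappa$, and hence that
\item $\TT$ is consistent at $\kappa$.
\end{enumerate}
If $\MM$ is well-quasi-ordered, all six conditions are equivalent.
\end{thm}

\begin{proof}
Theorem~\ref{thm:main} gives $(1) \Rightarrow (2) \Rightarrow (3)$ and $(1) \Rightarrow (5) \Rightarrow (6)$.

$(3) \Rightarrow (1)$. Suppose that $\kappa$ is ill-founded, with data as in Definition~\ref{def:wf}. The $\omega$-rule with motive $\Uni_0$ gives a family $C(z)$ over $z : \Nat$ with $C(\bar k) = \Md{\nu_k}{\bot}$. Let $A$ be the closed type $(z : \Nat) \to C(z)$. Over $\emp.\rho.\mu, f :_\ell A$ we have terms
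\[
  M_k := \Let{\ell}{\mk_{\nu_{k+1}}(y)}{f(\overline{k+1})}{\mk_{\nu_k}(y^{\beta_k})} \ :\ C(\bar k).
\]
Thus $F := \lob(f.\,\lambda z.\,\mathsf{case}((M_k)_k,z))$ has type $A$ over $\emp.\rho\mu$, and
\[
  \Let{\rho\mu}{\mk_{\nu_0}(y)}{F(\bar 0)}{\mk_\kappa(y^\alpha)}
\]
is a closed term of $\Md{\kappa}{\bot}$.

$(1) \Rightarrow (4)$. Section~\ref{sec:glued} used only that the syntax is a model satisfying (B2). So we may replace it by the terminal model, in which every sort is a singleton, with $\Theta = \emp$. Then $\Nat^\bullet$ is constantly $\mathbb{N}$, so the glued model is standard. Also $\bot^\bullet$ is empty. The $\kappa$-step used in the proof of Theorem~\ref{thm:main} therefore shows that $\Md{\kappa}{\bot}$ has no closed term.

$(4) \Rightarrow (3)$. A standard model interprets the $\omega$-rule by inverting the bijection in its definition.

$(6) \Rightarrow (1)$, for well-quasi-ordered $\MM$. Suppose that $\kappa$ is ill-founded, and choose $\nu_i \Rightarrow \nu_j$ with $i < j$. This gives a 2-cell $\ell\nu_i \Rightarrow \ell\nu_j \Rightarrow \nu_{j-1}$. Repeat the proof of $(3) \Rightarrow (1)$ with the finite product $A := \Md{\nu_0}{\bot} \times \dots \times \Md{\nu_{j-1}}{\bot}$. The last component is now built from the $i$th component of $f$ and this 2-cell, so the $\omega$-rule is not needed.
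\end{proof}

\section{Guarded Recursion}

The guarded mode theory of~\cite[\S 9.1]{mtt} has modes $\mathsf{t}$ and $\mathsf{s}$ and is poset-enriched. It is generated by $\ell : \mathsf{t} \to \mathsf{t}$, $\gamma : \mathsf{t} \to \mathsf{s}$, and $\delta : \mathsf{s} \to \mathsf{t}$, with
\[
  1 \le \ell, \qquad \delta\gamma \le 1, \qquad \gamma\delta = 1, \qquad \gamma\ell = \gamma.
\]
Its L\"ob datum is $(1, \ell, 1 \le \ell)$.

\begin{cor}
Every $\eta$-theory over the guarded mode theory is canonical at every modality.
\end{cor}

\begin{proof}
Let $\St(\mathsf{t})$ be the poset $\mathbb{N}$ and $\St(\mathsf{s})$ a point. Let $\ell$ be the successor, $\delta$ the inclusion of $0$, and $\gamma$ the unique map. These are the monotone maps of~\cite[\S 9.2]{mtt}. Declare every stage live, and apply Lemma~\ref{lem:stages} and Theorem~\ref{thm:main}.
\end{proof}

It follows that the coinductive streams of~\cite[\S 9.4]{mtt} are productive in the syntax itself: for each closed stream $S$ of booleans and each $k$, the term $\mathsf{head}(\mathsf{tail}^k(S))$ equals $\true$ or $\false$.

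\begin{exa}
For provability logic, take one mode, one generator $\Box$ with $\Box \le \Box\Box$, and the L\"ob datum $(\Box, \Box, \Box \le \Box\Box)$. Letting $\Box$ act as the successor on $\mathbb{N}$ shows that every modality is well-founded.
\end{exa}

\begin{exa}
Add to the guarded mode theory a modality $\top : \mathsf{t} \to \mathsf{t}$ with $\ell\top = \top$. It is ill-founded. Now adjoin to both posets of stages a greatest element $\infty$ that is not live. Let the old modalities preserve $\infty$, and let $\top$ be constantly $\infty$. This is a stage system, so canonicity still holds at all the old modalities.
\end{exa}

\begin{exa}\label{exa:compact}
Condition (5) of Theorem~\ref{thm:converse} does not imply (1) in general. Take generators $\ell : \mathsf{t} \to \mathsf{t}$, $\rho : \mathsf{t} \to \mathsf{s}$, and $\nu_k : \mathsf{s} \to \mathsf{t}$ for $k \in \mathbb{N}$. Impose $1 \le \ell$, $\rho\nu_0 \le 1$, and $\ell\nu_{k+1} \le \nu_k$, and take the L\"ob datum $(1,\ell,1 \le \ell)$. Then $1_\mathsf{s}$ is ill-founded.

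However, each derivation of $\TT$ takes place over the mode theory generated by $\ell, \rho, \nu_0, \dots, \nu_K$, for some $K$. There every modality is well-founded, as we see by letting $\ell$ be the successor and $\nu_k$ the inclusion of $K - k \in \mathbb{N}$. So $\TT$ is canonical at $1_\mathsf{s}$.
\end{exa}

\section{Consistency without Canonicity}

It remains to ask whether (6) implies (5) for all mode theories. We show that it does not, by constructing mode theories over which L\"ob induction proves that a given Turing machine halts.

\subsection{A Mode Theory for a Machine}

Let $Z$ be a deterministic Turing machine with a one-way tape. Let $\Sigma$ be its tape alphabet, containing a blank $\mathsf{o}$ and a tally $\mathsf{i}$, and let $Q$ be its set of states, with initial state $q_0$. A \emph{configuration} is a word $x q y \#$ with $x, y \in \Sigma^*$ and $q \in Q$. The moves of $Z$ are given by a finite set $R$ of rewriting rules, of the shapes
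\[
  qa \to bq', \qquad cqa \to q'cb, \qquad q\# \to q\mathsf{o}\#,
\]
at most one of which applies to any configuration. The machine halts when none applies. It is \emph{total} if it halts from every initial configuration $q_0\mathsf{i}^k\#$. Totality is a $\Pi^0_2$-complete property of machines.

The mode theory $\MM_Z$ has one mode. Its modalities are the words over $\Sigma \cup Q \cup \{\#, \mathsf{b}, \ell, \Box\}$, composed by concatenation. It has at most one 2-cell $x \le y$ from one word to another, and this preorder is generated under concatenation by
\begin{gather*}
  1 \le \ell, \qquad \ell v \le u \quad (u \to v \text{ in } R), \qquad \ell c \le c\ell \quad (c \in \Sigma), \\
  \mathsf{b}\mathsf{i} \le \mathsf{b}, \qquad q_0 \le \mathsf{b}, \qquad \Box\mathsf{b}\# \le 1,
  \qquad \Box \le 1, \qquad \Box \le \Box\sigma \quad (\sigma \text{ a letter}).
\end{gather*}
The only L\"ob datum is $(1, \ell, 1 \le \ell)$. Note that $\Box C_0 \le 1$ for every initial configuration $C_0$.

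\begin{lem}\label{lem:total}
If $Z$ is total, then the identity modality of $\MM_Z$ is well-founded.
\end{lem}

\begin{proof}
Read the generators from right to left as rewriting rules, so that $x \le y$ if and only if $y \rightsquigarrow^* x$. Call a word \emph{reachable} if it is some $\mathsf{b}\mathsf{i}^k\#$, or a configuration that occurs in a run from an initial configuration. Cut any word into \emph{blocks}, possibly empty, by cutting after each $\#$ and at each $\Box$, and discarding the boxes. The \emph{trace} of a block is obtained by deleting all occurrences of $\ell$. Call a word \emph{good} if the trace of each block is a contiguous subword of a reachable word.

The empty word is good, and so is every suffix of a good word. Rewriting preserves goodness:
\begin{itemize}
\item The rules $\ell \rightsquigarrow 1$ and $c\ell \rightsquigarrow \ell c$ change no trace.
\item The rules $u \rightsquigarrow \ell v$, $\mathsf{b} \rightsquigarrow \mathsf{b}\mathsf{i}$, and $\mathsf{b} \rightsquigarrow q_0$ act inside one block. Making the same change to a reachable word containing its trace gives a reachable word containing the new trace.
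\item The rules $1 \rightsquigarrow \Box$ and $1 \rightsquigarrow \Box\mathsf{b}\#$ split a block, and the latter also inserts the block $\mathsf{b}\#$.
\item The rule $\Box\sigma \rightsquigarrow \Box$ deletes a block, or the first letter of a block. It never affects the leftmost block.
\end{itemize}

Suppose that $\rho\nu_0 \le 1$ and $\ell\nu_{k+1} \le \nu_k$ for all $k$. Then $\nu_0$ is good, and
\[
  \nu_0 \rightsquigarrow^* \ell\nu_1 \rightsquigarrow^* \ell\ell\nu_2 \rightsquigarrow^* \cdots.
\]
The leftmost block acquires arbitrarily many occurrences of $\ell$. It never receives letters from another block, so rules $u \rightsquigarrow \ell v$ are applied to it infinitely often. Choose a reachable word containing the trace of the leftmost block of $\nu_0$, and update it as in the second item. Every other step leaves the trace unchanged or truncates it, so the updated word always contains the current trace. We obtain an infinite run of $Z$ from a reachable configuration, contradicting totality.
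\end{proof}

\subsection{Running the Machine Internally}

Fix an initial configuration $C_0$. Let $C_k$ be the configuration after $k$ moves, taken to be constant once the machine has halted. Let $g(k) = 0$ if $C_k$ is halting, and $g(k) = 1$ otherwise.

We code words by natural numbers. The functions $k \mapsto C_k$ and $g$ are then primitive recursive, and we represent them by closed terms in the usual way. The type theory interprets primitive recursive arithmetic, so it proves the elementary facts about this coding. Put
\[
  H := (k : \Nat) \times \Id(g(k), \bar 0).
\]
We first need a form of provable $\Sigma_1$-completeness.

\begin{lem}\label{lem:sigma}
The plain theory over $\MM_Z$ has a closed term of type $H \to \Md{\Box}{H}$.
\end{lem}

\begin{proof}
Define $\up : \Nat \to \Md{\Box}{\Nat}$ by $\up(0) := \mk_\Box(0)$ and $\up(k+1) := \mk_\Box(\mathsf{suc}) \circledast \up(k)$. For every primitive recursive $f$ we claim that there is an identification
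\[
  \up(f(k_1,\dots,k_r)) = \mk_\Box(f) \circledast \up(k_1) \circledast \dots \circledast \up(k_r).
\]
Indeed, modal induction on the $z_i$ shows that the operations $\vec z \mapsto \mk_\Box(f) \circledast z_1 \circledast \dots \circledast z_r$ on $\Md{\Box}{\Nat}$ satisfy the defining equations of the functions $f$. The claim follows by induction on the definition of $f$, with an internal induction on $\Nat$ at each primitive recursion.

An element $(k,q)$ of $H$ thus gives $z := \up(k)$ and an identification of $\mk_\Box(0)$ with $\mk_\Box(g) \circledast z$. By modal induction on $z$, we may assume $y :_\Box \Nat$ and an identification of $\mk_\Box(0)$ with $\mk_\Box(g(y))$. Transport $\mk_\Box(\refl)$ along it in the family that sends $\mk_\Box(y')$ to $\Md{\Box}{\Id(y',0)}$. This yields $\Md{\Box}{\Id(g(y),0)}$, and hence $\Md{\Box}{H}$.
\end{proof}

\begin{lem}\label{lem:halts}
The plain theory over $\MM_Z$ has a closed term of type $H$, whether or not $Z$ halts from $C_0$.
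\end{lem}

\begin{proof}
We suppress $\El$ and $\Code$. We also suppress 2-cell annotations, which is unambiguous because parallel 2-cells are equal. On $G := \Md{\Box}{\Uni_0}$ define the following operations by modal induction, where $X = \mk_\Box(A)$, $X' = \mk_\Box(A')$, and $\sigma$ is a letter:
\begin{align*}
  \sigma \star X &:= \mk_\Box(\Md{\sigma}{A}) : G, &
  X \sqsubseteq X' &:= \Md{\Box}{A \to A'} : \Uni_0, \\
  \Loc(X) &:= A : \Uni_0, &
  \Glo(X) &:= \Md{\Box}{A} : \Uni_0.
\end{align*}
The definition of $\star$ uses $\Box \le \Box\sigma$, and that of $\Loc$ uses $\Box \le 1$. For a fixed word $x$ we write $x \star X$ for the iterated action. Modal induction on $X$ and $X'$ gives the following internal facts.
\begin{enumerate}
\item[(a)] The relation $\sqsubseteq$ is transitive, and $X \sqsubseteq X'$ implies $\Loc(X) \to \Loc(X')$.
\item[(b)] $X \sqsubseteq X'$ implies $\sigma \star X \sqsubseteq \sigma \star X'$, since a variable $f :_\Box A \to A'$ is available under the lock $\Box\sigma$. For the same reason $\Glo(X)$ implies $\Glo(\sigma \star X)$. It also implies $\Loc(X)$.
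\item[(c)] $x \star X \sqsubseteq y \star X$ for each generator $x \le y$, by composition and coercion of modal types.
\item[(d)] $\Md{\ell}{\Loc(X)}$ implies $\Loc(\ell \star X)$, as both types compute to $\Md{\ell}{A}$.
\end{enumerate}

By recursion on length, define $\sem{x} : G$ for coded words $x$, so that provably $\sem{1} = \mk_\Box(H)$ and $\sem{\sigma x} = \sigma \star \sem{x}$. For each rule $u \to v$ of $R$, we can prove internally that
\[
  \sem{\ell x v y} \sqsubseteq \sem{x u y} \qquad \text{for all } x \in \Sigma^* \text{ and all } y.
\]
The proof is by induction on $x$. The empty case is (c), and the inductive step is $\sem{\ell c x v y} \sqsubseteq \sem{c \ell x v y} \sqsubseteq \sem{c x u y}$, by (c) and (b). A finite case distinction over $R$ now shows, internally, that $g(k) \neq 0$ implies $\ell \star \sem{C_{k+1}} \sqsubseteq \sem{C_k}$.

We prove $(k : \Nat) \to \Loc\sem{C_k}$ by L\"ob induction. Let $f$ be the hypothesis, annotated by $\ell$. Given $k$, decide whether $g(k) = 0$.
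\begin{itemize}
\item If so, Lemma~\ref{lem:sigma} gives $\Glo\sem{1}$. By (b) and induction on words we obtain $\Glo\sem{C_k}$, and then $\Loc\sem{C_k}$.
\item If not, $\mk_\ell(f(k+1))$ has type $\Md{\ell}{\Loc\sem{C_{k+1}}}$. By (d) we obtain $\Loc(\ell \star \sem{C_{k+1}})$, and by (a) we obtain $\Loc\sem{C_k}$.
\end{itemize}

Write $C_0 = \sigma_1 \cdots \sigma_r$. At $k = 0$ we get a closed term of $\Md{\sigma_1}{\cdots \Md{\sigma_r}{H}}$. Being closed, it may be placed under $\mk_\Box$. Composing the modalities and coercing along $\Box C_0 \le 1$ gives a closed term of $H$.
\end{proof}

\begin{thm}\label{thm:machine}
Fix one of the three kinds of $\eta$-theory, and let $\TT_Z$ be its instance over $\MM_Z$.
\begin{enumerate}
\item $\TT_Z$ is canonical at $1$ if and only if $Z$ is total. Hence canonicity at $1$ is $\Pi^0_2$-complete for finitely presented preorder-enriched mode theories with one mode and one L\"ob datum.
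\item For some $Z$ the theory $\TT_Z$ is consistent at $1$, but has a closed boolean that equals neither $\true$ nor $\false$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) If $Z$ is total, apply Lemma~\ref{lem:total} and Theorem~\ref{thm:main}. Otherwise choose $C_0$ from which $Z$ does not halt. Lemma~\ref{lem:halts} gives a closed $N : \Nat$ and a closed term of $\Id(g(N),\bar 0)$. If $\TT_Z$ were canonical, $N$ would be a numeral. Then $\Id(\bar 1,\bar 0)$ would have a closed term, which canonicity forbids. This proves the equivalence, and with it $\Pi^0_2$-hardness. Over a finitely presented mode theory the derivable judgments are recursively enumerable, so canonicity is a $\Pi^0_2$ property.

(2) The set of $Z$ for which $\TT_Z$ is consistent at $1$ is $\Pi^0_1$. It contains the set of total machines, which is not $\Pi^0_1$. So it contains a machine $Z$ that is not total. Take $N$ as in (1). For each $k$ the theory refutes $\Id(N,\bar k)$, and therefore for each $k$ it proves $N > \bar k$.

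Let $E_0$ and $E_1$ be disjoint recursively enumerable sets that cannot be separated by a recursive set. Let $B_j$ be the closed boolean, primitive recursive in $j$ and $N$, which says that $j$ enters $E_0$ within $N$ steps and before it enters $E_1$. If $j \in E_0$, the theory proves $\Id(B_j,\true)$. If $j \in E_1$, it proves $\Id(B_j,\false)$. Suppose that every $B_j$ were equal to $\true$ or $\false$. We could then find its value by searching through derivations, and by consistency this would separate $E_0$ from $E_1$.
\end{proof}

\section{Related Work}

\subsection{The metatheory of \MTT{}}
Our starting point is the glued model of~\cite[\S 6]{mtt}. Its predicates range over closed substitutions, which is why it needs locks to preserve the empty context. Gratzer~\cite{norm} works with open terms and obtains normalization, together with decidable type-checking when the mode theory is decidable. Neither theorem admits L\"ob operators. Our treatment of the non-modal connectives follows the standard pattern of gluing~\cite{coquand,khs}. The main additions are the worlds that pair a lock with a stage, the extraction of stages from the mode theory in Lemma~\ref{lem:stages}, and the enlargement of the empty context in Lemma~\ref{lem:base}.

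\subsection{Guarded type theories}
The closest earlier result is due to Gratzer and Birkedal~\cite{strat}. They prove a no-go theorem for decidable type-checking with L\"ob induction. For one particular extension of \MTT{} they also prove \emph{guarded canonicity}, a modified notion in which evaluation has a finite budget. Our theorem concerns ordinary closed terms and arbitrary mode theories. Proposition~\ref{prop:loop} shows that, for the plain theory, some modification such as theirs is necessary.

Sterling and Harper~\cite{gctt} obtain canonicity at base types for an extensional guarded theory with clocks, which is defined from an operational semantics. Schaefer, He, and New~\cite{display} prove step-indexed canonicity for a small categorical signature with a guarded fixed point operator. Gratzer~\cite{gatsby} takes another route, and derives L\"ob induction from different modal primitives. The validity of guarded recursion over well-founded stages, on which Lemma~\ref{lem:lob} is modelled, is familiar from the work of Birkedal, M\o gelberg, Schwinghammer, and St\o vring~\cite{bmss}.

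\subsection{Other work}
The passage from a nonstandard number to a noncanonical boolean in Theorem~\ref{thm:machine} is a version of Friedman's theorem that the disjunction property implies the numerical existence property~\cite{friedman}.

\section{Conclusions}

We have extended the canonicity theorem for \MTT{} to arbitrary L\"ob operators. For an $\eta$-theory it now suffices to exhibit a stage system, or a nondegenerate standard model. Consistency alone suffices for finite mode theories, but not for finitely presented ones. We leave two questions open.

\para{Propositional canonicity}
The boolean $\Omega$ of Proposition~\ref{prop:loop} is propositionally equal to $\true$, by modal induction. We do not know whether every closed boolean of the plain theory is propositionally equal to a constant when the identity modality is well-founded.

\para{Finitely many universes}
With extensional equality and without strict modalities, Lemma~\ref{lem:base} uses that every type belongs to a universe. We do not know whether Theorem~\ref{thm:main} holds for this variant when there is a largest universe, as there is in~\cite{mtt}.

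\end{document}
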